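# Likelihood of Average Justified Representation with Arbitrarily Many Candidates

Claude

*Autonomous unpublished manuscript*

## Abstract

We study when a committee with *average justified representation* (AJR) exists in a random election with $n$ voters, $m$ candidates and $k$ seats, in which every approval occurs independently with probability $p$. For constant $m$, $k$ and $p$, Han, Tao, Xia, Zhang and Zhou found two thresholds $p_1^*\le p_2^*$: AJR committees are unlikely to exist between them and likely to exist outside. We let all parameters depend on $n$, assuming only that $n/k\to\infty$. We determine the limiting likelihood in terms of $kp$ and $\frac kn\ln\frac{m-k}{k}$, apart from boundary cases. Three consequences follow.

1. For $k\ge3$, the two known thresholds remain correct if and only if $|\ln\frac{m-k}{k}|=o(n/k)$.
2. For $k\ge 3$ and $p\ge(1+\varepsilon)p_2^*$, an AJR committee exists with high probability, whatever the number of candidates.
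3. When $m/k$ is exponential in $n/k$, the first transition moves to an explicit point below $p_1^*$.

## 1 Introduction

In approval-based committee voting, each of $n$ voters marks the acceptable candidates among $m$, and $k$ candidates are elected. Proportionality asks that a group of $\ell n/k$ voters who agree on $\ell$ candidates receive $\ell$ representatives [2]. AJR, which goes back to Sánchez-Fernández et al. [11], asks that the members of every such group approve $\ell$ winners on average. Some elections have no AJR committee, and deciding whether one exists is $\Sigma_2^p$-complete [1].

Han et al. [7] analyzed AJR in the Erdős–Rényi model with $m$, $k$ and $p$ constant. Let $p_1^*=1/k$, and let $p_2^*$ be the largest root in $[0,1]$ of
$$k\big(2p(1-p)^k+kp^2(1-p)^{k-1}\big)=1.$$
They proved that the likelihood of existence tends to $0$ on $(p_1^*,p_2^*)$, tends to $1$ outside $[p_1^*,p_2^*]$, and stays away from both values at the two endpoints. They left non-constant $m$ and $k$ open. This paper addresses that problem.

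> *For which numbers of candidates and seats do the two thresholds survive, and what replaces them otherwise?*

**Why the number of candidates matters.** With constantly many candidates, all committees look alike. With many candidates, two effects compete. We can choose an unusually good committee, but some losing candidate will have unusually dissatisfied supporters. A third effect appears when almost everyone is elected: the few losers can be chosen among candidates whose supporters have no complaint. All three effects are governed by the ratio of losers to winners.

## 2 Overview of Contributions

**Elections.** Let $q=n/k$ be the quota. For a set $L$ of candidates, $N(L)$ is the set of voters who approve all of $L$. The utility $u_v=u_v(W)$ of voter $v$ is the number of members of $W$ that she approves. A group $V$ is *$\ell$-cohesive* if $|V|\ge\ell q$ and $V\subseteq N(L)$ for some $L$ of size $\ell$.

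**Definition 2.1.** Such a pair $(V,L)$ is an *$\ell$-witness* against $W$ if $\sum_{v\in V}u_v(W)<\ell|V|$. A committee of size $k$ provides *AJR* if there is no witness against it at any level $\ell\in\{1,\dots,k\}$.

**The random model.** Approvals are independent and have probability $p$. The parameters depend on $n$, with $2\le k<m$ and $q\to\infty$. "The likelihood" is the probability that an AJR committee exists, and "w.h.p." means with probability $1-o(1)$. Every parameter sequence has a subsequence that is *regular*, meaning that
$$k\to\kappa\in\{2,3,\dots,\infty\},\qquad kp\to\lambda\in[0,\kappa],\qquad \frac1q\ln\frac{m-k}{k}\to\alpha\in[-\infty,\infty].$$
Note that $\alpha<0$ forces $\kappa=\infty$.

### 2.1 Our Results

For $0<\lambda<\kappa$, let $P=(P_0,P_1,\dots)$ be the law $\mathrm{Bin}(\kappa,\lambda/\kappa)$, read as $\mathrm{Poisson}(\lambda)$ if $\kappa=\infty$. This is the limiting law of a voter's utility for a fixed committee. We write $E_\nu$ for expectation when $X$ has law $\nu$, and $\mathrm{KL}$ for relative entropy. Put
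$$\Lambda(y)=\ln E_Pe^{yX},\qquad D(r)=\sup_{y\ge0}\{yr-\Lambda(y)\},\qquad C_\ell=-\ln P(X\ge\ell).$$
Let $\lambda^*$ be the largest root of $\lambda(2P_0+P_1)=1$. It equals $kp_2^*$ for constant $k$, and is about $2.274$ for $\kappa=\infty$.

Two exponents describe the new regimes. For $T\in\{1,2,\dots,\infty\}$, let $\phi_T(u)=(1-u/T)_+$ and
$$J_T=\sup_{\sigma\ge0}\big\{-\sigma(1-1/T)-E_P\Lambda(-\sigma\phi_T(X))\big\},\qquad J=\inf_TJ_T .$$
For $a,b\ge0$, let $f_{a,b}(u)=\Lambda\big((a+b(1-u))_+\big)$ and
$$\Phi(\beta)=\sup\big\{a-E_\nu f_{a,b}(X):\ a,b\ge0,\ \mathrm{KL}(\nu\|P)\le\beta\big\}.$$
The function $\Phi$ is nondecreasing, and $\Phi(\alpha+)$ denotes its right limit.

**Theorem 2.2.** *Consider a regular sequence. If $0<\lambda<\kappa$ and $\alpha<\infty$, the likelihood is as follows.*

1. *For $\alpha=0$, it is $1-o(1)$ if $\lambda<1$ or $\lambda>\lambda^*$, and $o(1)$ if $1<\lambda<\lambda^*$.*
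2. *For $\alpha<0$, it is $1-o(1)$ if $J<-\alpha$, and $o(1)$ if $J>-\alpha$.*
3. *For $\alpha>0$, it is $1-o(1)$ if $\alpha>C_1$ or $\Phi(\alpha)>\alpha$. It is $o(1)$ if $\alpha<C_1$ and $\Phi(\alpha+)<\alpha$.*

*For all other $(\lambda,\alpha)$, except $(0,\infty)$, the likelihood is $1-o(1)$.*

Say that the *two-threshold law* holds for $(n,m,k)$ if the following is true for every $\varepsilon>0$ and every $p=p(n)$. The likelihood tends to $1$ when $p\le(1-\varepsilon)p_1^*$ or $p\ge(1+\varepsilon)p_2^*$, and it tends to $0$ when $(1+\varepsilon)p_1^*\le p\le(1-\varepsilon)p_2^*$.

**Corollary 2.3.** *Let $k\ge3$ and $n/k\to\infty$. The two-threshold law holds if and only if $\big|\ln\frac{m-k}{k}\big|=o(n/k)$.*

For constant $k$, this condition is $m=e^{o(n)}$. For $m=2k$ it always holds. For $m=k+1$ it is $k\ln k=o(n)$. One part of the law needs no condition on $m$.

**Corollary 2.4.** *Let $k\ge3$, $n/k\to\infty$ and $p\ge(1+\varepsilon)p_2^*$. For every $m=m(n)>k$, the likelihood is $1-o(1)$.*

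The lower threshold, by contrast, moves.

**Corollary 2.5.** *Fix $\kappa\ge2$ and $0<\alpha<\infty$. Let $\lambda_1\in(0,1)$ be the value of $\lambda$ at which $D(1)=\alpha$; for $\kappa=\infty$ this equation reads $\lambda-1-\ln\lambda=\alpha$. The likelihood is $1-o(1)$ for $\lambda<\lambda_1$, and it is $o(1)$ on some nonempty interval $(\lambda_1,\lambda_1+\varepsilon)$.*

For example, if $k\to\infty$ and $\alpha\ge0.46$, then $\alpha>C_1$ for all $\lambda\ge1$. AJR committees then exist throughout the old interval of non-existence, and a new interval appears below $1/k$.

Letting $\alpha\to\infty$ slowly in Corollary 2.5 shows that both behaviors occur at $(\lambda,\alpha)=(0,\infty)$, so this corner must be excluded. The theorem is also silent in the equality cases of its three parts.

### 2.2 Comparisons with Other Work

The closest work is [7]. Its statements away from the thresholds are the constant-parameter case of part 1. Its statement at the thresholds is not extended here. Our proofs do not rely on its results, but Lemma 3.1 develops its formula $\max_TU(T)$ for the average utility of the least satisfied group (compare [10]). Han et al. also observed that only $1$-cohesive groups obstruct AJR in their setting. Theorem 2.2 shows that this persists, since all of its conditions come from level $1$.

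Elkind et al. [5] prove thresholds for justified representation in the same model, and Xia [13] studies the core under independent approvals. The core is now known to be always nonempty [3]. Lin et al. [8] study committees with many candidates for ranked ballots.

Lemma 3.3(b) is a form of the multivariate covering lemma from information theory (see [9]). Part (a) handles a growing number of pools by combining an entropy bound with concentration, in the spirit of Marton [14] and Frieze [6].

### 2.3 Structure of the Paper

Section 3 describes witnesses and constructs committees with a prescribed distribution of utilities. Section 4 proves Theorem 2.2, and Section 5 proves the corollaries. Two arguments about higher levels $\ell\geq2$ appear in the appendices.

## 3 Intermediate Results

Adding candidates to $W$ never creates a witness, and every witness has $L\not\subseteq W$. It therefore suffices to find a set of *at most* $k$ candidates with no witness. If a $k$-cohesive group exists, its common candidates form an AJR committee. Hence existence proofs may ignore the level $\ell=k$.

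A candidate $c$ is *dangerous* for $W$ if some $(V,\{c\})$ is a $1$-witness against $W$, and *harmless* otherwise. The *profile* $\hat\nu_W$ is the empirical law of the utilities $u_v(W)$.

We write $\mathrm{kl}$ and $H$ for binary relative entropy and binary entropy. For $Y\sim\mathrm{Bin}(N,p)$ we use the Chernoff bounds
$$\Pr[Y\ge s]\le(eNp/s)^s,\qquad \Pr[Y\ge xN]\le e^{NH(x)}p^{xN},$$
and, for integers $1\le s\le N$,
$$\Pr[Y\ge s]\ge\tfrac12\min\{1,Np/s\}^s.\tag{1}$$
For (1), note that $\mathrm{Bin}(N,s/N)$ has median $s$. If $p<s/N$, keep each of its successes with probability $Np/s$.

**Lemma 3.1.**

*(a) If $(V,L)$ is an $\ell$-witness, $U\supseteq V$ and $a,b\ge0$, then $\sum_{v\in U}(a+b(\ell-u_v))_+\ge a\ell q$.*

*(b) If $c$ is harmless, then $\sum_{v\in N(c)}\phi_T(u_v)\le(1-1/T)\lceil q\rceil$ for some $T\in\{1,2,\dots,\infty\}$.*

*Proof.* For (a), sum $a+b(\ell-u_v)$ over $V$.

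For (b), take $T=\infty$ if $|N(c)|<q$. Otherwise let $V$ consist of the $\lceil q\rceil$ least satisfied voters in $N(c)$, and let $T$ be their largest utility. Since $\sum_Vu_v\ge|V|$, we have $T\ge1$. The sum in (b) equals $\sum_V(1-u_v/T)\le(1-1/T)|V|$. ∎

Assume $0<\lambda<\kappa$ for the rest of this section. Given the ballots on $W$, the candidates outside $W$ are independent. For such a candidate $c$ and a fixed bounded function $y$,
$$E\exp\Big(\sum_{v\in N(c)}y(u_v)\Big)=\exp\big(qE_{\hat\nu_W}\Lambda(y(X))+o(q)\big),\tag{2}$$
uniformly in $\hat\nu_W$. This holds because $k\ln(1-p+pe^y)\to\Lambda(y)$. Lemma 3.1(a) and Markov's inequality now give
$$\Pr[c\text{ is dangerous}]\le\exp\big(-q(a-E_{\hat\nu_W}f_{a,b})+o(q)\big).\tag{3}$$

**Lemma 3.2.** *If $\Phi(\alpha)>\alpha\ge0$, there are $a,b,t\ge0$ such that the law $\nu\propto e^{-tf_{a,b}}P$ satisfies $a-E_\nu f_{a,b}>\alpha$, and either $t=0$ or $\mathrm{KL}(\nu\|P)<\alpha$.*

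*Proof.* Fix $(a,b)$ attaining a value above $\alpha$ in the definition of $\Phi(\alpha)$, and write $f=f_{a,b}$. By the Gibbs variational principle, $\nu_t\propto e^{-tf}P$ minimizes $E_\nu f$ among laws with $\mathrm{KL}(\nu\|P)\le\mathrm{KL}(\nu_t\|P)$. Also $E_{\nu_t}f\to\min f$ as $t\to\infty$. The claim follows by continuity in $t$. ∎

**Planting a committee.** Let $k'\le k$, with $k'/k$ converging to a positive limit, and fix a weight function $w$ on the nonnegative integers. Let $\mu$ be the law on $\{0,1\}^{k'}$ whose density $\zeta(x)$ with respect to independent $\mathrm{Bernoulli}(p)$ bits is proportional to $w(|x|)$. Put $\beta_n=E_\mu\ln\zeta$, and let $\nu$ be the limiting law of $|x|$ under $\mu$.

Take $k'$ disjoint pools of $M$ candidates each. A *transversal* contains one candidate from each pool. In the *planted model* $\mathbb Q$, we choose a uniformly random transversal and draw the ballots on it independently from $\mu$. All other approvals are drawn as in the original model $\mathbb P$.

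**Lemma 3.3.**

*(a) Suppose $\ln w$ is bounded and $\ln M\ge n\beta_n/k'$. Then under $\mathbb P$, w.h.p. some transversal $W$ has $\|\hat\nu_W-\nu\|_1\le\delta_n$, where $\delta_n\to0$.*

*(b) Suppose $k'=k$ is constant and $\ln M\ge q(\beta_n+\varepsilon)$. Then the total variation distance between $\mathbb P$ and $\mathbb Q$ tends to $0$.*

*Proof.* For a set $S$ of pools, let $\zeta_S$ be the density of the $S$-marginal of $\mu$. Put $\mathcal L_S=\prod_v\zeta_S(x_{v,S})$, where $x_v$ is the ballot of $v$ on the planted transversal.

The ratio $d\mathbb Q/d\mathbb P$ is the average, over transversals, of the product of $\zeta$ over all ballots. Condition on the planted transversal and the ballots on it. A transversal that agrees with it in exactly the pools $S$ contributes $\mathcal L_S$ in expectation. Such transversals form a fraction at most $M^{-|S|}$. By Jensen's inequality,
$$\mathrm{KL}(\mathbb Q\|\mathbb P)\le E_{\mathbb Q}\ln\sum_SM^{-|S|}\mathcal L_S.\tag{4}$$
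Since $\mu$ is exchangeable, the successive terms of the chain rule for $\beta_n$ are nondecreasing. Hence $E\ln\mathcal L_S\le n\beta_n|S|/k'$. In both parts, $\ln\mathcal L_S$ is a sum of $n$ independent, uniformly bounded terms.

In (b), Hoeffding's inequality shows that every term of (4) with $S\ne\emptyset$ is $e^{-\Omega(n)}$, except with probability $e^{-\Omega(n)}$. The logarithm in (4) is always $O(n)$. So $\mathrm{KL}(\mathbb Q\|\mathbb P)\to0$, and Pinsker's inequality applies.

In (a), the maximal inequality for $2^{k'}$ sub-Gaussian variables gives
$$\mathrm{KL}(\mathbb Q\|\mathbb P)\le k\ln2+E\max_S(\ln\mathcal L_S-E\ln\mathcal L_S)=O(\sqrt{nk})=o(n).$$
Let $F$ be the minimum of $\|\hat\nu_W-\nu\|_1$ over transversals. Changing one ballot changes $F$ by at most $2/n$. The bounded-differences inequality gives $\ln E_{\mathbb P}e^{\theta(E_{\mathbb P}F-F)}\le\theta^2/(2n)$. The variational formula for relative entropy then yields
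$$E_{\mathbb P}F\le E_{\mathbb Q}F+\sqrt{2\,\mathrm{KL}(\mathbb Q\|\mathbb P)/n}.$$
Finally, $E_{\mathbb Q}F\to0$ by the law of large numbers on the planted transversal. ∎

## 4 Proof of Theorem 2.2

In Sections 4.1–4.3 we assume $0<\lambda<\kappa$ and $\alpha<\infty$. We first translate the conditions in part 1.

**Lemma 4.1.** *If $\lambda<1$ or $\lambda>\lambda^*$, then $\Phi(0)>0$. If $1<\lambda<\lambda^*$, then $J_T>0$ for every $T$.*

*Proof.* Let $g_T=\lambda E_P(T-X)_+-(T-1)$. The function $g_2+1=\lambda(2P_0+P_1)$ is strictly log-concave in $\lambda$. It is at least $1$ at $\lambda=1$ and tends to $0$ as $\lambda\to\kappa$. Thus $g_2>0$ on $(1,\lambda^*)$ and $g_2<0$ beyond $\lambda^*$.

For small $s>0$, the choice $(a,b)=(s,0)$ gives $a-E_Pf_{a,b}=s(1-\lambda)+O(s^2)$. The choice $(s,s)$ gives $-sg_2+O(s^2)$. This proves the first claim.

Now let $1<\lambda<\lambda^*$. The expression defining $J_T$ has slope $g_T/T$ at $\sigma=0$, or slope $\lambda-1$ if $T=\infty$. Clearly $g_1,g_2>0$.

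If $\lambda<2$ and $T\ge3$, then
$$g_T\ge\lambda(T-\lambda)-(T-1)=(\lambda-1)(T-1-\lambda)>0.$$
If $\lambda\ge2$, then $P_2\ge P_0$. So for $T\ge2$ we have $g_{T+1}-g_T=\lambda P(X\le T)-1\ge g_2>0$. ∎

### 4.1 Non-Existence

**Proposition 4.2.** *The likelihood is $o(1)$ in each of the following cases:*

*(i) $\alpha\le0$ and $J_T>-\alpha$ for all $T$;*

*(ii) $0<\alpha<C_1$ and $\Phi(\alpha+)<\alpha$.*

*Proof.* Let $\mathcal U$ be a set of laws. Suppose an outside candidate is harmless with probability at most $h$ whenever $\hat\nu_W\in\mathcal U$. Then the likelihood is at most
$$\binom mk\Pr[\hat\nu_W\notin\mathcal U]+\binom mkh^{m-k},\tag{5}$$
where $W$ is a fixed committee. Note that $\binom mk\le(em/k)^k=e^{n(\alpha_++o(1))}$.

*Case (i).* Since $J_\infty>-\alpha$, there are $\sigma\ge0$ and a finite $T_0$ with $-\sigma-E_P\Lambda(-\sigma\phi_{T_0}(X))>-\alpha$. The function $\phi_T$ increases with $T$. So a harmless candidate either satisfies the inequality of Lemma 3.1(b) for some $T\le T_0$, or satisfies $\sum_{N(c)}\phi_{T_0}(u_v)\le\lceil q\rceil$.

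Let $\mathcal U$ consist of the laws whose first $T_0$ probabilities are within a small constant of those of $P$. Applying (2) and Markov's inequality to these $T_0+1$ events gives $h\le e^{q(\alpha-\eta)}$ for some $\eta>0$. Since
$$\binom mk\le\Big(\frac{em}{m-k}\Big)^{m-k}=e^{(m-k)q(-\alpha+o(1))},$$
the second term of (5) vanishes. The first vanishes by Hoeffding's inequality.

*Case (ii).* Let $\mathcal B=\{\nu:\mathrm{KL}(\nu\|P)\le\alpha\}$, a compact set. Every $\nu\in\mathcal B$ has $\nu_0>0$, because $\alpha<C_1$. We claim that for each $\nu\in\mathcal B$ there is a finitely supported function $r$ with values in $[0,\kappa)$ such that
$$E_\nu r(X)>1,\qquad E_\nu[r(X)(1-X)]>0,\qquad E_\nu D(r(X))<\alpha.\tag{6}$$

Suppose not. Since $D$ is convex, a separating hyperplane gives a nonzero triple $(a,b,c)\ge0$ such that, for all $r$,
$$E_\nu\big[(a+b(1-X))\,r(X)-cD(r(X))\big]\le a-c\alpha .$$
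If $c>0$, normalize to $c=1$. Since $\sup_r\{yr-D(r)\}=\Lambda(y_+)$, we get $a-E_\nu f_{a,b}\ge\alpha$. This contradicts $\Phi(\alpha)<\alpha$.

If $c=0$, then $\kappa E_\nu(a+b(1-X))_+\le a$. As $\nu_0>0$, this forces $\kappa<\infty$ and $b>0$. Mixing $\nu$ with a small atom at $\kappa$ makes the inequality strict. Using $\Lambda(y)\le\kappa y$ for $y\ge0$ and scaling up $(a,b)$ gives $\Phi(\alpha+)=\infty$, again a contradiction. This proves the claim.

The inequalities (6) hold with a margin on a neighborhood of $\nu$ defined by finitely many coordinates. Cover $\mathcal B$ by finitely many such neighborhoods, and let $\mathcal U$ be their union. Membership in $\mathcal U$ depends only on the law of $\min(X,T)$, for some finite $T$.

Any law of $\min(X,T)$ extends to a law of $X$ with the same relative entropy. So on the compact complement of $\mathcal U$, the truncated relative entropy exceeds $\alpha$ by a constant. The method of types [4, §2.1] gives $\Pr[\hat\nu_W\notin\mathcal U]\le e^{-n(\alpha+\eta)}$ for some $\eta>0$. Hence the first term of (5) vanishes.

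Now let $\hat\nu=\hat\nu_W\in\mathcal U$, with associated function $r$. By Stirling's formula, with probability at least $\exp(-qE_{\hat\nu}D(r(X))-o(q))$, an outside candidate has at least $\lceil q\hat\nu_ur(u)\rceil$ supporters of utility $u$, for every $u$. By (6), selecting exactly these numbers of supporters gives a $1$-witness.

Thus $h\le1-e^{-q(\alpha-\eta')}$ for some $\eta'>0$. Therefore $h^{m-k}\le\exp(-ke^{\eta'q/2})$, and the second term of (5) vanishes too. ∎

### 4.2 Existence for Growing Committees

**Proposition 4.3.** *Let $\kappa=\infty$. The likelihood is $1-o(1)$ in each of the following cases: (i) $\alpha<0$ and $J<-\alpha$; (ii) $\Phi(\alpha)>\alpha\ge0$; (iii) $\alpha>C_1$.*

*Proof.* A $2$-cohesive group exists with probability at most $\big(m(ekp^2/2)^q\big)^2$. This is $o(1)$, since $m\le ke^{O(q)}$ and $kp^2=O(1/k)$. So only $1$-witnesses matter.

*Case (i).* Here $k\ge e^{\Omega(q)}$. Fix a set $W_0$ of $k-\lfloor k/q\rfloor$ candidates. Its profile converges to $P$ in probability. Choose $T$ with $J_T<-\alpha$.

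For $c\notin W_0$, put $S=\sum_{N(c)}\phi_T(u_v)$. By Lemma 3.1(a), $c$ is harmless if $S<(1-1/T)q$. It is also harmless if $T=1$ and $S=0$. We claim that the relevant event has probability at least $e^{-q(J_T+o(1))}$.

For $T=1$, its probability is $(1-p)^{n\hat\nu_0}$ and $J_1=\lambda P_0$. For $T\ge2$, equation (2) shows that $\frac1q\ln Ee^{\sigma S}$ converges on all of $\mathbb R$ to a differentiable function. By the Gärtner–Ellis theorem [4, Theorem 2.3.6], $S/q$ satisfies a large deviation principle whose rate is the Legendre transform of that function. This gives the claim.

The number of harmless outsiders is therefore binomial with mean at least
$$\lfloor k/q\rfloor e^{-q(J_T+o(1))}\ge(m-k)e^{\Omega(q)}.$$
W.h.p. there are at least $m-k$ of them. Exclude $m-k$ of these and elect everyone else.

*Case (ii).* Take $a,b,t$ from Lemma 3.2. For a small constant $\varepsilon>0$, put $j=\lfloor\varepsilon k\rfloor$ and $k'=k-j$. Apply Lemma 3.3(a) with $w=e^{-tf_{a,b}}$ and $M=\lceil e^{n\beta_n/k'}\rceil$. By continuity in $\varepsilon$, the pools fit among the $m$ candidates, and $a-E_\nu f_{a,b}>\alpha+2\eta$ for some $\eta>0$.

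Call a transversal *good* if its profile is within $\delta_n$ of $\nu$. W.h.p. a good transversal exists. On a good transversal, the product of $\zeta$ over all ballots is $e^{n\beta_n+o(n)}$. By a change of measure, the expected number of good transversals is at most $M^{k'}e^{-n\beta_n+o(n)}=e^{o(n)}$.

Given that a transversal is good, (3) bounds the probability that it has $j$ dangerous candidates by
$$(em/j)^je^{-jq(\alpha+2\eta)}\le e^{-\eta jq}=e^{-\Omega(n)}.$$
So w.h.p. every good transversal has fewer than $j$ dangerous candidates. Take one and add all its dangerous candidates.

*Case (iii).* Choose $\varepsilon>0$ such that $C_1'<(1-\varepsilon)\alpha$, where $C_1'$ is the value of $C_1$ at $(1-\varepsilon)\lambda$. Let $\delta>0$ be small. Apply Lemma 3.3(a) with $k'=k-\lfloor\varepsilon k\rfloor$, with $w(u)=1$ for $u\ge1$, and with $w(0)$ a small constant. Then $\beta_n\le C_1'+o(1)$. After inspecting only $o(m)$ candidates, we obtain a set of size $k'$ that leaves at most $\delta n$ voters *uncovered*, that is, with utility $0$.

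While the number of uncovered voters is $\xi n\ge\sqrt\delta\,k$, inspect a fresh candidate. Accept it if it covers at least $s=\min\{\xi n,\lceil\sqrt\xi\,q\rceil\}$ of them. For large $q$ we have $s\le2\sqrt\xi\,q$. By (1), the acceptance probability is at least
$$\tfrac12\big(\lambda\sqrt\xi/3\big)^{2\sqrt\xi\,q}\ge e^{-\alpha q/2},$$
provided $\delta$ is small.

Each acceptance lowers $\sqrt\xi$ by at least $1/(2k)$, or to zero. So there are at most $2\sqrt\delta\,k+1$ acceptances. The expected number of inspections is at most $ke^{\alpha q/2}=o(m)$, so w.h.p. we do not run out of candidates.

Finally, add one approved candidate for each remaining uncovered voter who approves anyone. We have added at most $3\sqrt\delta\,k+1\le\lfloor\varepsilon k\rfloor$ candidates. Every voter who approves anyone now has positive utility, so there is no $1$-witness. ∎

### 4.3 Existence for Constant Committees

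Let $k$ be constant. In limiting quantities we write $p$ for $\lambda/k$. For $2\le\ell<k$, define
$$G_\ell=\tfrac k\ell\,\mathrm{kl}(\ell/k\,\|\,p^\ell)\ \text{ if }p^\ell<\ell/k,\qquad G_\ell=0\ \text{ otherwise}.$$
Cohesive groups of level $\ell$ can now occur. The next lemma, proved in Appendix A, shows that they can be accommodated.

**Lemma 4.4.** *If $G_\ell\le C_\ell$, then one of the following holds.*

*(A) Some law $\nu$ satisfies $\mathrm{KL}(\nu\|P)\le G_\ell$ and $E_\nu(j+1-X)_+<j/k$ for all $1\le j\le\ell$.*

*(B) $\ell=2$, $k\ge9$, $\lambda\ge3$ and $C_2<0.19$.*

**Proposition 4.5.** *Let $\kappa<\infty$. If $\alpha>C_1$ or $\Phi(\alpha)>\alpha$, the likelihood is $1-o(1)$.*

*Proof.* Suppose $\mathrm{KL}(\nu\|P)<\alpha$ or $\nu=P$. By Lemma 3.3(b), we may work in a model with a planted committee whose ballots are independent and exchangeable, with utility law $\nu$. All other candidates are independent of this committee. (For $\nu=P$, take any fixed committee.)

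Let $\nu^1=P(\cdot\mid X\ge1)$ if $\alpha>C_1$. Otherwise let $\nu^1$ be the law from Lemma 3.2. In both cases $\nu^1$ stochastically dominates $P$. A committee planted with $\nu^1$ has no $1$-witness w.h.p.: this is immediate in the first case, and follows from (3) and a union bound in the second.

If $G_j>\alpha$, a $j$-cohesive group exists with probability at most $m^je^{-jq(G_j-o(1))}=o(1)$. If this applies to every $2\le j<k$, plant $\nu^1$. Otherwise let $\ell<k$ be the largest level with $G_\ell\le\alpha$. Only levels up to $\ell$ matter.

If $\alpha>C_\ell$, plant $P(\cdot\mid X\ge\ell)$, which gives every voter utility at least $\ell$. Otherwise $G_\ell\le C_\ell$, and Lemma 4.4 applies.

In case (A), mix $\nu$ slightly with $P$ if necessary and plant it. W.h.p. $\sum_v(j+1-u_v)_+<jq$ for all $j\le\ell$. Lemma 3.1(a) with $a=b=1$ then excludes all witnesses.

In case (B), we have $\alpha<0.19$. Plant $\nu^1$ and put $\psi(u)=(3-u)_+$. A $2$-witness requires $\sum_{N(L)}\psi(u_v)\ge2q$.

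Suppose first that $L$ contains a committee member $c$. By exchangeability, w.h.p.
$$\sum_{v\in N(c)}\psi(u_v)=q\big(E_{\nu^1}[X\psi(X)]+o(1)\big)=2q\big(\nu^1_1+\nu^1_2+o(1)\big)<2q .$$

Now suppose that $L$ avoids the committee. The function $g=1.8^\psi-1$ is nonincreasing and convex. Every convex function has at least as large a mean under $\mathrm{Poisson}(\lambda)$ as under $P$. Hence
$$\frac{\lambda^2}{2k}E_{\nu^1}g\le\frac{\lambda^2e^{-\lambda}}{18}\big(4.832+2.24\lambda+0.4\lambda^2\big)<0.38,$$
since the middle expression decreases for $\lambda\ge3$. By Chernoff's bound, some such $L$ supports a witness with probability at most $m^2e^{-2q(\ln1.8-0.38)}$. This is $o(1)$, because $\ln1.8-0.38>0.2>\alpha$. ∎

Lemma 4.1 and Propositions 4.2, 4.3 and 4.5 prove parts 1–3.

### 4.4 The Extreme Parameters

If $\lambda=0$ and $\alpha<\infty$, the expected number of candidates with at least $q$ supporters is at most $m(ekp)^q=o(k)$. W.h.p. we can elect them all.

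If $\lambda=\kappa<\infty$, a fixed committee has $\sum_v(k-u_v)=o(n)$ w.h.p. This excludes witnesses below level $k$.

If $\kappa<\infty$, $\lambda>0$ and $\alpha=\infty$, then $mp^n\to\infty$. So w.h.p. $k$ candidates are approved unanimously.

The remaining case is the following proposition, proved in Appendix B. It completes the proof of Theorem 2.2.

**Proposition 4.6.** *If $\kappa=\infty$, $\lambda>0$ and $\max\{\lambda,\alpha\}=\infty$, the likelihood is $1-o(1)$.*

## 5 Proofs of the Corollaries

We pass to regular subsequences throughout. The first paragraph of the proof of Lemma 4.1 also shows that $kp_2^*\to\lambda^*$.

**Proof of Corollary 2.5.** If $0<\lambda<\lambda_1$, the choice $b=0$ gives $\Phi(\alpha)\ge D(1)>\alpha$.

Now let $\lambda\downarrow\lambda_1$, and define $\eta\downarrow0$ by $D(1+\eta)=\alpha$. Chernoff's bound gives the strict inequality $C_1>D(1)$. By continuity, $\alpha<C_1$ for $\lambda$ near $\lambda_1$.

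Let $\nu$ have mean $\rho$ and satisfy $\mathrm{KL}(\nu\|P)\le D(1+2\eta)$. Suppose $r\ge0$ satisfies $E_\nu r(X)=1$ and $E_\nu[r(X)X]\le1$. Since $\Lambda(y_+)\ge yr-D(r)$, we get $a-E_\nu f_{a,b}\le E_\nu D(r(X))$ for all $a,b\ge0$. If $\rho\le1$, the choice $r\equiv1$ gives the bound $D(1)$.

If $\rho>1$, let $P^\rho$ be the binomial or Poisson law with mean $\rho$. The identity $\mathrm{KL}(\nu\|P)=\mathrm{KL}(\nu\|P^\rho)+D(\rho)$ gives $\rho\le1+2\eta$ and $\mathrm{KL}(\nu\|P^\rho)=O(\eta)$. Since $P^1_0\ge1/4$, Pinsker's inequality gives $\nu_0\ge1/5$ for small $\eta$. The function
$$r(u)=1+10\eta\,(\mathbf 1_{u=0}-\nu_0)$$
therefore meets both constraints. It gives the bound $D(1)+O(\eta^2)$.

As $D'(1)$ stays away from $0$, we conclude that $\Phi(\alpha+)\le D(1)+O(\eta^2)<D(1+\eta)=\alpha$. ∎

**Proof of Corollary 2.3.** If $\alpha=0$ along every regular subsequence, Theorem 2.2 gives the law. Otherwise take a subsequence with $\alpha\ne0$. Note that $\lambda^*>1$, since $k\ge3$.

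If $\alpha<0$, then $J\le J_\infty=\lambda-1-\ln\lambda<-\alpha$ for $\lambda$ slightly above $1$. If $\alpha=\infty$, existence holds for every $\lambda>0$. In both cases AJR committees exist w.h.p. for some $\lambda\in(1,\lambda^*)$. If $0<\alpha<\infty$, Corollary 2.5 gives non-existence for some $\lambda<1$. ∎

**Proof of Corollary 2.4.** We have $\lambda>\lambda^*$. If $\alpha<0$, then $J_2=0$. So by Theorem 2.2 it remains to show that $\Phi(\alpha)>\alpha$ when $\lambda<\kappa$ and $0<\alpha\le C_1$.

Let $\nu^s\propto e^{-f_{s,s}}P$ and $\Xi(s)=E_Pe^{s-f_{s,s}(X)}$. Then
$$s-E_{\nu^s}f_{s,s}=\mathrm{KL}(\nu^s\|P)+\ln\Xi(s).$$
As $s$ goes from $0$ to $\infty$, $\mathrm{KL}(\nu^s\|P)$ moves continuously from $0$ to $C_2>C_1$. So it suffices to prove $\Xi(s)>1$ for all $s>0$. We have $\Xi(0)=1$ and $\Xi'(0)=1-\lambda(2P_0+P_1)>0$. We show that $\Xi$ is convex.

Write $\Xi(s)=P(X\ge2)e^s+P_1e^{s-\Lambda(s)}+P_0e^{s-\Lambda(2s)}$. The last two exponentials are at most $1$. Their second derivatives are the exponentials themselves multiplied, respectively, by
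$$1-r(3-\omega)\qquad\text{and}\qquad1-4r(2-\omega).$$
Here $r\ge\lambda$ stands for $\Lambda'(s)$ in the first expression and $\Lambda'(2s)$ in the second, and $\omega=r(1+1/\kappa)$.

Suppose $\kappa\ge7$. Expanding logarithms gives $(\frac{k+1}{k-1})^{k-1}<e^2(\frac k{k+1})^2$. So at $\lambda=2/(1+1/\kappa)$, the function $\lambda(2P_0+P_1)$ is at least $(8-4/\kappa)e^{-2}>1$. Hence our $\lambda$ exceeds this value, which gives $\omega\ge2$ and $P_2\ge P_1$. Therefore $\Xi''\ge P(X\ge2)-P_1>0$.

For $3\le\kappa\le6$, substitution shows that $p_2^*>1.8/(k+1)$. Hence $\omega\ge1.8$, and the two multipliers are at least $-0.86$ and $-0.24$. Moreover $P_1\ge1.8P_0$, $P_2\ge\frac9{11}P_1$ and $P_3\ge\frac3{11}P_2$. Thus $\Xi''\ge(1.04-0.86-0.14)P_1>0$. ∎

## 6 Conclusion and Future Directions

We have determined the limiting likelihood of AJR, away from boundary cases, whenever the quota tends to infinity. In particular, for $k\ge3$ we have identified exactly when the thresholds of [7] persist.

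Three questions remain. For $\alpha\neq0$, we have not shown that the values of $\lambda$ with non-existence form a single interval. The equality cases of Theorem 2.2 require a finer scaling. Finally, a bounded quota leads to a sparse random constraint satisfaction problem, to which our estimates do not apply.

## Appendix A: Proof of Lemma 4.4

Write $x=\ell/k$, $d=k-\ell$, $z=p^\ell$, $G=G_\ell$, $C=C_\ell$ and $\psi(u)=(\ell+1-u)_+$. Call $\nu$ *safe* if $\nu_0\le\nu_2$ and $E_\nu\psi<x$.

If $\nu_0\le\nu_2$, then $E_\nu(j+1-X)_+/j$ is nondecreasing in $j$. Indeed, the values $X=0$ and $X=2$ together contribute $\nu_0+\nu_2+(\nu_0-\nu_2)/j$, and every other value contributes a nondecreasing term. So for (A) it suffices to find a safe $\nu$ with $\mathrm{KL}(\nu\|P)\le G$.

For a binomial law, $E_\nu\psi<x$ forces the mean above $2$, so $\nu_0\le\nu_2$ is automatic. Raising the success probability of a binomial law preserves safety.

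**Comparing $C$ and $G$.** We have $P(X\ge\ell)=zB$, where $B=\sum_{i=0}^d\binom{\ell-1+i}{i}(1-p)^i$. For $z\le x$,
$$G-C=\ln(xB)-\frac d\ell\ln\frac{1-z}{1-x},\qquad(1-p)\frac{\partial(G-C)}{\partial p}=\frac{d\,p^{\ell-1}}{1+p+\dots+p^{\ell-1}}-\bar\imath .$$
Here $\bar\imath$ is the mean of $i$ weighted by the terms of $B$, and it decreases with $p$.

The right side of the second identity increases with $p$. So $G-C$ first decreases and then increases, and it is negative at $z=x$. Consequently, **if $C<G$ at some point $p_a$, the hypothesis $G\le C$ forces $p>p_a$.**

With $t=z/x\leq1$, we also have the bounds
$$G\ge t-1-\ln t,\qquad G\ge\ln(1/z)-H(x)/x.\tag{7}$$

**Case $\ell\ge3$, $x\le1/4$.** Take $p_a=(9x/16)^{1/\ell}$. Put $w=(9x/16)^{1/3}$, so that $w\le p_a$ and $w<0.521$. At $p_a$, the quantity $Z=E_P2^{\ell-X}=2^\ell(1-p_a/2)^k$ satisfies
$$\frac1\ell\ln\frac Zx\le\ln2+\frac13\ln\frac9{16}-\ln w-\frac9{32w^2}-\frac9{128w}<0.$$
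The last step holds because the middle expression increases on $(0,0.75)$ and is negative at $0.521$.

Since $\psi(u)\le2^{\ell-u}$, the law $P$ itself is safe for $p\ge p_a$. At $p_a$ we also have $P(X<\ell)\le Z/2<1/8$. By (7), $C<0.134<0.137<G$ there.

**Case $\ell\ge3$, $x>1/4$.** Take $p_a=1/2$. By (7), $C<G$ at $p_a$ if $B>e^{H(x)/x}$ or $B>e^{1-t}/x$. The sum $B$ increases with $\ell$ and $d$, and $H(x)/x$ decreases with $x$.

- For $d=1$, $d=2$ and $d\in\{3,4\}$, the sum $B$ is at least $2.5$, $4$ and $5.25$. The value $e^{H(x)/x}$ is at most $2.12$, $3.08$ and $4.93$, respectively.
- For $d\ge5$ and $\ell=3$, we have $B>6.8>4\sqrt e\ge e^{1-t}/x$.
- For $d\ge5$ and $\ell\ge4$, we have $B>11.9>4e\geq e^{1-t}/x$.

So $p>1/2$. Let $y=(3+4x)/7$. The law $\mathrm{Bin}(k,y)$ has variance $\sigma^2=4dy/7$, and its mean is $\ell+1+\delta$ with $\delta=3d/7-1$. Cauchy–Schwarz gives Scarf's bound [12]
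$$E\psi\le\tfrac12\big(\sqrt{\sigma^2+\delta^2}-\delta\big).$$
This is below $x$ if $\sigma^2<4x(x+\delta)$, that is, if $d(17x-3)>49x(1-x)$. That inequality follows from $d\ge3(1-x)/x$ when $x\le3/4$, and from $d\ge1$ otherwise. So $\mathrm{Bin}(k,y)$ is safe.

If $p\ge y$, take $\nu=P$. Otherwise put $\pi=(p-z)/(1-z)\ge3/7$. Then
$$z+(1-z)\pi=p<y\le x+(1-x)\pi=:p',$$
so $z<x$. Reweight $\ell$ independent $\mathrm{Bernoulli}(p)$ bits so that the all-ones vector has probability $x$. The resulting law has relative entropy $\mathrm{kl}(x\|z)$, and each of its marginals is $p'$. Superadditivity of relative entropy gives $\ell\,\mathrm{kl}(p'\|p)\le\mathrm{kl}(x\|z)$. Thus $\nu=\mathrm{Bin}(k,y)$ has $\mathrm{KL}(\nu\|P)\le k\,\mathrm{kl}(p'\|p)\le G$.

**Case $\ell=2$, $k\ge9$.** At $p_a=k^{-1/2}$, (7) gives $G>0.193$. At the same point,
$$P(X\le1)\le e^{-\sqrt k-1/2}\big(1+1.5\sqrt k\big)<0.167,$$
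so $C<0.19$. Hence $p>p_a$, and (B) holds.

**Case $\ell=2$, $3\le k\le8$.** For a fixed law $\nu$, let $K=\mathrm{KL}(\nu\|P)$. On $p\le\sqrt x$, the derivative of $G-K$ with respect to $\ln\frac p{1-p}$ is $E_\nu X-\frac{2+kp}{1+p}$. This decreases with $p$. So $K<G$ holds between any two such points at which it holds.

Each law in the table below is safe. The last three columns are evaluated at $p_a$ and rounded, and they show that $C<G$ and $K<G$ there.

| $k$ | $p_a$ | $\nu$ | $E_\nu\psi$ | $C$ | $K$ | $G$ |
|---|---|---|---|---|---|---|
| 3 | .235 | Bin(3, .7778) | .6666 | 1.9681 | 1.9687 | 1.9700 |
| 4 | .36 | (.01, .08, .30, .51, .10) | .4900 | .7880 | .7484 | .7958 |
| 5 | .39 | (.01, .06, .24, .48, .18, .03) | .3900 | .4377 | .3787 | .4482 |
| 6 | .405 | Bin(6, .55) | .3328 | .2556 | .2558 | .2565 |
| 7 | .39 | Bin(7, .505) | .2850 | .1888 | .1896 | .2018 |
| 8 | .38 | Bin(8, .47) | .2441 | .1380 | .1342 | .1537 |

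When $\nu=\mathrm{Bin}(k,y)$, we have $y<\sqrt x$ and $K=0<G$ at $p=y$. So $\nu$ serves on $[p_a,y]$, and $P$ itself is safe for $p\ge y$.

For $k=4$ and $k=5$, at $p=1/2$ we have $G=.2877$ and $.1353$. There the tabulated laws have $K=.2342$ and $.0981$, so they serve on $[p_a,1/2]$. The laws $\mathrm{Bin}(4,.68)$ and $\mathrm{Bin}(5,.61)$ are safe, with $E\psi=.4938$ and $.3889$. At $p=1/2$ they have $K=.2651$ and $.1220$. They handle $p\ge1/2$ as in the previous paragraph. ∎

## Appendix B: Proof of Proposition 4.6

**A reference committee.** Let $s$ be the largest integer in $(np,n]$ with $m\Pr[\mathrm{Bin}(n,p)\ge s]\ge2k$, and put $y=s/n$. W.h.p. at least $k$ candidates have $s$ or more supporters. Condition on all approval scores, take $k$ such candidates, and retain $s$ uniformly random supporters of each. If no such $s$ exists, put $y=p$ and take a fixed committee.

In both cases every voter's utility is at least a variable $\tilde u_v\sim\mathrm{Bin}(k,y)$. Put $\rho=ky$. Then $\rho\to\infty$: this is clear if $\lambda=\infty$, and follows from (1) if $\alpha=\infty$. The case $y=1$ is trivial, so assume $y<1$.

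Let $d=\min\{\rho,k-\rho\}$ and $t=(\sqrt d+\ln k)\ln k$. Bernstein's inequality gives $\Pr[\tilde u_v<\rho-t]\le e^{-(\ln k)^2/4}$. So w.h.p. at most $n/k^2$ voters fall below $\rho-t$. Every group of at least $q$ voters then has average utility at least $\rho-t-1$. Hence

$$\text{the reference committee has no witness of level at most }\rho-t-1.\tag{8}$$

**Excluding high levels.** Put $s^+=\lfloor ny\rfloor+1$ and $\rho^+=s^+/q$. Define $A$ by $\Pr[\mathrm{Bin}(n,p)\ge s^+]=p^{s^+}e^{qA}$. By (1),
$$A\ge\rho^+\ln(k/\rho^+)-o(1).$$
The maximality of $s$ gives $m<2kp^{-s^+}e^{-qA}$. So an $\ell$-cohesive group exists with probability at most $(em/\ell)^\ell e^{nH(\ell/k)}p^{\ell^2q}\le e^{\ell qR}$, where
$$R=\frac{\ln(2ek/\ell)}q+\frac k\ell H(\ell/k)+(\rho^+-\ell)\ln\frac1p-A .$$
The first two terms sum to at most $2\ln(ek)$, and $\ln(1/p)\le\ln k+O(1)$. Excluding cohesive groups at level $\ell$ excludes them at all higher levels. Passing to a subsequence, we distinguish three cases.

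**Case $\rho\le\ln^{10}k$.** For $\ell=\lceil\rho/10\rceil$, we get $R\le-(0.1-o(1))\rho\ln k$. So w.h.p. all witnesses have level below $\rho/10$.

Start from $\lfloor k/2\rfloor$ reference candidates. The potential $\Psi=\sum_v2^{-u_v}$ has expectation at most $2ne^{-\rho/4}$. While a witness $(V,L)$ exists, add a member of $L$ that has not yet been chosen. By convexity, each step lowers $\Psi$ by at least $q\,2^{-1-\rho/10}$. By Markov's inequality, w.h.p. only $o(k)$ steps occur.

**Case $d\ge\ln^{10}k$.** Here $A\ge d/2-2$. So $R\to-\infty$ for $\ell=\lceil\rho-d/\ln^2k\rceil$. All lower levels are covered by (8).

**Case $d=k-\rho\le\ln^{10}k$.** Levels up to $k-\sqrt k$ are covered by (8). Consider a level $k-r$ with $1\le r<\sqrt k$. A witness at this level requires
$$\sum_v(k-u_v)>r(k-r)q=(1-o(1))rn.$$
W.h.p. the left side is at most $dn+o(n)$. So levels with $r\ge1.1d$ have no witness.

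If other levels remain, then $d>1/1.1$. Let $r$ be the largest integer below $1.1d$, and take $\ell=k-r$. Put $d^+=k-\rho^+=(1-o(1))d$. The first two terms of $R$ are $o(1)$, and $\rho^+-\ell\le0.2d^+$.

If $p\ge1/2$, we use $A\ge(1-o(1))d^+$. If $p<1/2$, the single binomial term at $s^+$ gives
$$A\ge d^+\ln\frac k{2d^+}=(1-o(1))\,d^+\ln k.$$
In both cases $R\le-d^+/2$ for large $n$. Hence w.h.p. there is no cohesive group at the remaining levels, and the reference committee provides AJR. ∎
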